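# Periodic Hankel determinants in every degree and for every modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that the Hankel determinants of a quadratic power series over $\mathbb F_p$ are ultimately periodic. We extend this theorem to algebraic series of any degree $d$ over any finite commutative ring, using the block Hankel determinants of $F,F^2,\dots,F^{d-1}$. We also prove the converse: this periodicity characterizes the series of degree $d$. A period and a preperiod are given explicitly. For quadratic series over a finite field, the bound for the preperiod is best possible, and the bound for the period is best possible up to a logarithmic factor.

## 1. Introduction

Let $F=\sum a_jx^j$ be a power series over a commutative ring $R$, and put $a_j=0$ for $j<0$. Its Hankel determinants are
$$H_n^{(k)}(F)=\det(a_{k+i+j})_{0\le i,j<n}\qquad(n\ge0,\ k\in\mathbb Z).$$
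We write $H_n(F)=H_n^{(0)}(F)$ and $H(F)=(H_n(F))_{n\ge0}$.

Han [Ha16, Theorem 1.1] considered the series $F\in\mathbb F_p[[x]]$ with $A+BF+CF^2=0$, where the polynomials $A,B,C$ satisfy one of four conditions. He proved that $H(F)$ and the Hankel continued fraction of $F$ are ultimately periodic. Hu and Han [HH19] asked for analogues in higher degree, and proved an automaticity result for a family of automatic sequences. More recently, Han [Ha26a, Ha26b] developed a lifting method which gives the determinants modulo $p^2$ for certain Mahler series with quadratic reduction.

We show that periodicity holds in every degree for the following determinants. Fix $d\ge2$ and put $f=xF$. For $\mathbf n=(n_0,\dots,n_{d-1})\in\mathbb N^d$ let $|\mathbf n|=\sum n_i$ and
$$H_{\mathbf n}=\det\bigl([x^\ell]\,x^jf^i\bigr).\tag{1.1}$$
The rows are indexed by the pairs $(i,j)$ with $0\le j<n_i$, in increasing order of $dj+i$. The columns are indexed by $0\le\ell<|\mathbf n|$. After the rows with $i=0$ are eliminated, $H_{\mathbf n}$ is, up to sign, a determinant made of $d-1$ Hankel blocks, one for each of $F,\dots,F^{d-1}$.

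We call $(H_{\mathbf n})$ the *Hankel table of rank $d$*. Its *diagonals* are the sequences $(H_{\mathbf a+n\mathbf 1})_{n\ge0}$, where $\mathbf a\in\mathbb N^d$ and $\mathbf 1=(1,\dots,1)$. The *main diagonal* is the one with $\mathbf a=\mathbf 0$. For $d=2$ we recover the usual determinants:
$$H_{(n,n)}=H_n(F),\qquad H_{(n+k,n)}=\pm H_n^{(k)}(F),$$
where the sign depends only on $k$ and the parity of $n$.

Unless stated otherwise, $R$ is a finite local ring with maximal ideal $\mathfrak m$, where $\mathfrak m^\nu=0$, and with residue field $\mathbb F_q$ of characteristic $p$. The main examples are $\mathbb F_q$ and $\mathbb Z/p^\nu\mathbb Z$. A bar denotes reduction modulo $\mathfrak m$. We say that $F$ *has degree $d$* if $\bar F$ has degree $d$ over $\mathbb F_q(x)$ and
$$P(x,f)=0\quad\text{for some }P\in R[x,y]\text{ with }\deg_yP=d,\ \bar P\ne0.\tag{1.2}$$
The continued fraction in the next statement, and its pivots, are defined in Section 2.

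**Theorem 1.1.** *For $F\in R[[x]]$ and $d\ge2$ the following are equivalent.*

*(i) $F$ has degree $d$.*

*(ii) All diagonals of the Hankel table of rank $d$ are ultimately periodic, and one of them contains infinitely many units.*

*(iii) The Hankel continued fraction of rank $d$ is ultimately periodic, and each of the $d$ pivots occurs in its period.*

**Theorem 1.2.** *Let $F$ have degree $d$, and let $\deg_xP\le N$ in (1.2). Put*
$$g=(N-1)(d-1),\qquad c=\operatorname{ord}_x\frac{\partial\bar P}{\partial y}(x,\bar f).$$
*Then $c\le g$, and each diagonal ultimately has the period*
$$T=2(q-1)p^{\nu-1}r,\tag{1.3}$$
*where the integer $r\ge1$ depends only on $\bar P$, $N$ and the diagonal. For the main diagonal,*
$$H_{(n+T)\mathbf 1}=H_{n\mathbf 1}\quad(n\ge\nu c/d),\qquad r\le q^g\bigl(C_0\log(g+2)\bigr)^{d-1},\tag{1.4}$$
*with an absolute constant $C_0$.*

**Corollary 1.3.** *Let $R$ be any finite commutative ring. Let $F\in R[[x]]$ be a root of a polynomial in $R[x,y]$, of degree at most $d$ in $y$, whose coefficients generate the unit ideal of $R$. Then all diagonals of rank $d$ are ultimately periodic. In particular, if $F\in\mathbb Z[[x]]$ is quadratic over $\mathbb Q(x)$, then $H(F)$ is ultimately periodic modulo every positive integer.*

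The count of polynomial triples in [Ha16] bounds the period of the continued fraction by about $q^{3N}$. The next theorem gives the correct exponent for the determinants.

**Theorem 1.4.** *Consider the irrational $F\in\mathbb F_q[[x]]$ such that $xF$ satisfies a quadratic equation with coefficients of degree at most $N$.*

*(a) For $N\ge2$, the maximum of the least ultimate period of $H(F)$ lies between $q^N/6$ and $C_1q^N\log N$, with $C_1$ absolute.*

*(b) For $N\ge4$, the maximum of the preperiod of $H(F)$ is exactly $\lfloor N/2\rfloor$.*

*Moreover, over $\mathbb Z/p^\nu\mathbb Z$ with $p$ odd there is a quadratic series for which $r=1$ and (1.3) is the least period.*

We do not know whether the factor $\log N$ is necessary, or whether the bound for $r$ is close to optimal when $d\ge3$.

By Theorem 1.1 and Kronecker's rationality criterion, a series over $\mathbb F_q$ is rational or quadratic if and only if $(H_n^{(k)}(F))_n$ is ultimately periodic for every $k\in\mathbb Z$. No half-line $k\ge-K$ is sufficient, and hence no fixed finite set of shifts.

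**Proposition 1.5.** *For every $K\ge0$ there is a transcendental $F\in\mathbb F_2[[x]]$ such that $(H_n^{(k)}(F))_n$ is periodic for all $k\ge-K$.*

Several ideas in the proofs come from earlier work. The link between quadratic continued fractions and torsion divisor classes is classical; see [AR80], and [Ho21] for Hankel determinants. Bombieri and Cohen [BC97] related Padé approximation of algebraic functions to Jacobians. Białecki and Doliwa [BD05] used finite Jacobians to construct periodic solutions of the discrete KP equation. For elliptic divisibility sequences, analogues of (3.5) below and of the factor $p^{\nu-1}$ are found in Ward [Wa48] and Silverman [Si05].

Section 3 proves the periodicity, Section 4 the converse, and Section 5 the bounds. Section 6 contains applications.

## 2. Hankel continued fractions of rank $d$

We identify $w=\sum_{i<d}w_i(x)y^i$ with the row vector $(w_0,\dots,w_{d-1})$. Then $w(f)=w\mathbf f$, where $\mathbf f$ is the column $(1,f,\dots,f^{d-1})$. Monomials $x^jy^i$ are ordered by $dj+i$. Let $E_{\mathbf n}$ be the $R$-span of the monomials with $0\le j<n_i$, and let
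$$S_b=\{w\in R[x]^d:\ w(f)\equiv0\bmod x^b\}.$$
For $b=|\mathbf n|$, the determinant of the evaluation map $E_{\mathbf n}\to R[[x]]/(x^b)$ is $H_{\mathbf n}$.

Call $\mathbf n$ *normal* if $H_{\mathbf n}$ is a unit. In that case there is, for each $i$, a unique $B_i\in S_b$ with $B_i-x^{n_i}y^i\in E_{\mathbf n}$. Let $B$ be the matrix with rows $B_i$, and define the column $\mathbf h=(h_i)$ by $B\mathbf f=x^b\mathbf h$. These matrices go back to Mahler [Ma68], and the recurrence (2.1) below is that of Beckermann and Labahn [BL00]. We give the proofs, since $R$ may have zero divisors. The unit vectors of $\mathbb Z^d$ are denoted by $\mathbf e_i$.

**Lemma 2.1.** *Let $\mathbf n$ be normal. The rows $B_i$ generate $S_b$ over $R[x]$, and some $h_i(0)$ is a unit. Moreover,*
$$h_i(0)=\pm\frac{H_{\mathbf n+\mathbf e_i}}{H_{\mathbf n}},\qquad [x^{n_j-1}y^j]B_i=\pm\frac{H_{\mathbf n+\mathbf e_i-\mathbf e_j}}{H_{\mathbf n}}\quad(j\ne i,\ n_j\ge1),$$
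*with signs that are constant along each diagonal.*

*Proof.* Subtracting $x^{j-n_i}B_i$ replaces a monomial $x^jy^i$ with $j\ge n_i$ by monomials $x^{j'}y^{i'}$ with $j'-n_{i'}<j-n_i$. Hence $R[x]^d=E_{\mathbf n}+\sum R[x]B_i$. Since $E_{\mathbf n}\cap S_b=0$, the $B_i$ generate $S_b$. Expressing $x^b\in S_b$ in terms of them gives $1\in\sum R[x]h_i$, so some $h_i(0)$ is a unit.

The first formula follows on replacing the row $x^{n_i}y^i$ of $H_{\mathbf n+\mathbf e_i}$ by $B_i$. The second is Cramer's rule. The signs are determined by the number of monomials of $E_{\mathbf n}$ lying after $x^{n_i}y^i$, or between it and $x^{n_j-1}y^j$. These numbers do not change when $\mathbf 1$ is added to $\mathbf n$. ∎

**Algorithm 2.2.** Start with $\mathbf n=\mathbf 0$, $B=I$, $\mathbf h=\mathbf f$, and repeat the following steps.

*Step 1.* Among the $i$ for which $h_i(0)$ is a unit, let the *pivot* $\pi$ be the one with least $dn_i+i$.

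*Step 2.* For $j\ne\pi$ put $u_j=h_j(0)/h_\pi(0)$ and $v_j=[x^{n_j-1}y^j]B_\pi$.

*Step 3.* Pass to the index $\mathbf n'=\mathbf n+\mathbf e_\pi$ and to the rows
$$B_j'=B_j-u_jB_\pi\quad(j\ne\pi),\qquad B_\pi'=xB_\pi-\sum_{j\ne\pi}v_jB_j'.\tag{2.1}$$

The index $\mathbf n'$ is normal by Lemma 2.1. The rows (2.1) lie in $S_{b+1}$ and satisfy $B_i'-x^{n_i'}y^i\in E_{\mathbf n'}$, so they are the rows attached to $\mathbf n'$.

Denote the data after $b$ rounds by $\mathbf n(b),B(b),\mathbf h(b)$. Then (2.1) reads $B(b+1)=A_bB(b)$, where the matrix $A_b$ depends only on the *digit* $(\pi,(u_j),(v_j))$ and has determinant $x$. Therefore
$$\mathbf f=x^bA_0^{-1}A_1^{-1}\cdots A_{b-1}^{-1}\mathbf h(b).$$
We call the sequence of digits the *Hankel continued fraction of rank $d$* of $F$. For $d=2$ over a field it is a slow form of Han's fraction, which moves in one step from a normal index $(n,n)$ to the next one.

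**Lemma 2.3.** *The least $x$-degree of a nonzero $w\in\mathbb F_q[x]^d$ with $w(\bar f)\equiv0\bmod x^b$ is $\min_i n_i(b)$.*

*Proof.* We claim that the largest monomial of $\bar B_i$ is $x^{n_i}y^i$. This holds at the start. If $\bar u_j\ne0$, then $x^{n_\pi}y^\pi<x^{n_j}y^j$ by the choice of the pivot. If $\bar v_j\ne0$, then $x^{n_j}y^j$ occurs in $x\bar B_\pi$, so it is smaller than $x^{n_\pi+1}y^\pi$. Thus (2.1) preserves the claim.

By Lemma 2.1 over $\mathbb F_q$, we have $w=\sum c_i(x)\bar B_i$. The largest monomials of the nonzero summands involve different powers of $y$ and cannot cancel. Hence $\deg_xw\ge\min n_i$, with equality for one of the $\bar B_i$. ∎

## 3. The periodicity

In this section $F$ has degree $d$, and $P=\sum P_i(x)y^i$, $N$, $g$, $c$ are as in Theorem 1.2. The number $c$ is finite because $\mathbb F_q((x))$ is separable over $\mathbb F_q(x)$. Put $t=1/x$. An element of $R((x))$ with nonzero reduction is invertible, so the algebra
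$$V=R((x))[y]/(P)$$
is free over $R((x))$ with basis $1,\dots,y^{d-1}$. Evaluation $w\mapsto w(f)$ is a ring homomorphism on $V$.

Fix $\mathbf a=(a_0,\dots,a_{d-1})\in\mathbb N^d$, and give $x^jy^i$ the *weight* $j-a_i$, for $j\in\mathbb Z$. Let $W_n\subset V$ be the $R$-span of the monomials of weight less than $n$. For $n,b\ge0$ put
$$E_n=E_{\mathbf a+n\mathbf 1},\qquad\rho_n=|\mathbf a|+dn,\qquad L_b=\{w\in R[[x]]^d:\ w(f)\equiv0\bmod x^b\}.$$
Let $D_n$ be the determinant of $E_n\to R[[x]]/(x^{\rho_n})$, with the monomials now ordered first by weight and then by $i$.

We have $D_n=H_{n\mathbf 1}$ if $\mathbf a=\mathbf 0$, and $D_n=\pm H_{\mathbf a+n\mathbf 1}$ in general. Both orders are invariant under multiplication by $x$, and they disagree only on pairs of monomials at bounded distance. So the number of inversions is ultimately an affine function of $n$, and the sign ultimately has period 2. As $T$ is even, it suffices to study $D_n$.

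We shall construct an element of $V$ which shifts both families $(W_n)$ and $(L_b)$.

### Two orders

Put $\zeta_i=P_dy^i+P_{d-1}y^{i-1}+\dots+P_{d-i+1}y$, so that $\zeta_0=0$ and $\zeta_d=-P_0$ in $V$. From $\zeta_{i+1}=y(\zeta_i+P_{d-i})$ we get
$$\zeta_i\zeta_{j+1}=\zeta_{i+1}\zeta_j+P_{d-j}\zeta_{i+1}-P_{d-i}\zeta_{j+1}\qquad(0\le i,j<d).$$
By induction on $j$, the $R[x]$-span $\mathcal O_0$ of $1,\zeta_1,\dots,\zeta_{d-1}$ is a ring. It is the order attached to a binary form by Birch and Merriman [BM72]. The identity
$$(\zeta_i+P_{d-i})y^{d-i}=-(P_{d-i-1}y^{d-i-1}+\dots+P_0)$$
shows that $R[x]^d$ is an $\mathcal O_0$-module. The same argument applies to $t^NP\in R[t][y]$. Thus the $R[t]$-span $\mathcal O_\infty$ of $1,t^N\zeta_1,\dots,t^N\zeta_{d-1}$ is a ring which preserves $R[t]^d$.

Let $\delta=\max a_i-\min a_i$, and let $\mathcal U$ be the group of units of $\mathcal O_\infty$ congruent to 1 modulo $t^\delta$. Multiplication by an element of $t^\delta\mathcal O_\infty$ does not increase weights. Hence
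$$x^s\eta\,W_n=W_{n+s}\qquad(\eta\in\mathcal U).\tag{3.1}$$

Next write $P=(y-f)Q$ and $P'=Q(f)=\partial_yP(x,f)$. Then
$$Q=\sum_{i<d}f^{d-1-i}(\zeta_i+P_{d-i}),$$
so $1,\zeta_1,\dots,\zeta_{d-2},Q$ is a basis of $R[[x]]\mathcal O_0$. Since $wQ=w(f)Q$ in $V$, the element $e=Q/P'$ is idempotent, and
$$\mathcal O'=R[[x]]\mathcal O_0+R[[x]]e$$
is a ring with basis $1,\zeta_1,\dots,\zeta_{d-2},e$. Put $\xi=x^de+1-e$.

We have $x^c\in P'R[[x]]+\mathfrak mR[[x]]$, and therefore $x^{\nu c}\in P'R[[x]]$. For $b\ge\nu c$ it follows that $x^be\in R[[x]]^d$ and
$$L_b=Z\oplus x^bR[[x]]e,\qquad Z=\{w\in R[[x]]^d:\ w(f)=0\}.$$
Both summands are $\mathcal O'$-modules, and $eZ=0$. Hence
$$\xi^s\theta\,L_b=L_{b+ds}\qquad(\theta\in\mathcal O'^\times,\ b\ge\nu c,\ s\ge0).\tag{3.2}$$

A *multiplier of degree $s\ge1$* is an element
$$\lambda=x^s\eta=\xi^s\theta\qquad(\eta\in\mathcal U,\ \theta\in\mathcal O'^\times).$$
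All these constructions commute with reduction modulo powers of $\mathfrak m$.

**Lemma 3.1.** *We have $c\le g$, and a multiplier exists over $\mathbb F_q$.*

*Proof.* Glue the spectra of $\bar{\mathcal O}_0$ and $\bar{\mathcal O}_\infty$. This gives an integral projective curve of degree $d$ over the $x$-line, with function field $\mathbb F_q(x,\bar f)$. The direct image of its structure sheaf is $\mathcal O\oplus\mathcal O(-N)^{d-1}$, so its Euler characteristic is $1-g$.

Let $X$ be the partial normalization whose completed semilocal ring above $x=0$ is $\bar{\mathcal O}'$. The idempotent $e$ determines a regular rational point $\wp$ of $X$. Replacing $Q$ by $Q/P'$ in a basis raises the Euler characteristic by $c$. Thus $X$ has arithmetic genus $g-c$, and $c\le g$.

The Cartier divisor $d\wp-(x)_0$ has degree 0. Its local equation is $\xi/x$ above $x=0$, and 1 elsewhere. Let $r$ be its order in the finite group $\operatorname{Pic}^0(X)$. Then there is a function
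$$\eta\in\bar{\mathcal O}_\infty^\times\cap(\xi/x)^r\bar{\mathcal O}'^\times.$$
If $\delta=0$, then $x^r\eta$ is a multiplier. In general one of its powers is, because $\bar{\mathcal O}_\infty/(t^\delta)$ is finite. ∎

From now on $r$ is the degree of this multiplier. For the main diagonal,
$$r\ \text{ divides }\ \#\operatorname{Pic}^0(X).\tag{3.3}$$

### The determinant of a multiplier

Call a pair $(n,b)$ *large* if $\rho_n>b$ and $W_n+L_b=V$. The second condition means that $E_n\to R[[x]]/(x^b)$ is onto. Every pair with $n>b$ is large, and a large pair stays large when $n$ increases or $b$ decreases.

For a large pair, $Y_{n,b}=W_n\cap L_b$ is a nonzero free direct summand of $E_n$. Choose $z_0,\dots,z_{b-1}\in E_n$ with $z_\ell(f)\equiv x^\ell\bmod x^b$. Call a basis of $Y_{n,b}$ *normalized* if, preceded by $z_0,\dots,z_{b-1}$, it has determinant 1 with respect to the monomial basis of $E_n$. This does not depend on the choice of the $z_\ell$. Determinants involving $Y_{n,b}$ are taken in normalized bases. We use three rules, for large pairs.

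1. A normalized basis of $Y_{n,b}$, followed by lifts to $Y_{n+1,b}$ of the monomial basis of $W_{n+1}/W_n$, is a normalized basis of $Y_{n+1,b}$.
2. The vector $z_b$, followed by a normalized basis of $Y_{n,b+1}$, is a normalized basis of $Y_{n,b}$.
3. If $(n',\rho_n)$ is large, then $D_n$ is the determinant of $Y_{n',\rho_n}\to W_{n'}/W_n$.

The first two follow from the definition. For the third, consider the map
$$E_{n'}\to R[[x]]/(x^{\rho_n})\oplus W_{n'}/W_n.$$
In the monomial basis it is block triangular with determinant $D_n$. In the basis made of the $z_\ell$ and a normalized basis, it is block triangular with the stated determinant.

A multiplier $\lambda=x^s\eta=\xi^s\theta$ determines two units of $R$. The first, $\chi$, is the determinant of $\eta$ on $W_{n+1}/W_n$, which is independent of $n$. The second, $\psi$, is the constant term of $\theta(f)$.

**Lemma 3.2.** *There is a unit $\kappa=\kappa(\lambda)$ such that, for each large pair with $b\ge\nu c$, the map $\lambda:Y_{n,b}\to Y_{n+s,b+ds}$ has determinant*
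$$\Delta(n,b)=\kappa\,\chi^n\psi^{-b}.\tag{3.4}$$
*Moreover,*
$$D_{n+s}=\kappa^{-1}\chi^{-n}\psi^{\rho_n}D_n\qquad(\rho_n\ge\nu c),\tag{3.5}$$
$$\kappa(\lambda^j)=\kappa^j(\chi\psi^{-d})^{s\binom j2}.\tag{3.6}$$

*Proof.* By (3.1) and (3.2), the pair $(n+s,b+ds)$ is large and the map is an isomorphism. Rule 1 gives $\Delta(n+1,b)=\chi\Delta(n,b)$. Since $\lambda(f)=x^{ds}\theta(f)$, Rule 2 gives $\Delta(n,b)=\psi\Delta(n,b+1)$. Any two large pairs with $b\ge\nu c$ are connected by such steps, which proves (3.4).

Rule 3 gives $D_{n+s}\Delta(n',\rho_n)=\chi^{n'-n}D_n$ for large $n'$, and (3.5) follows. Multiplying the determinants $\Delta(n+is,b+ids)$ for $0\le i<j$ gives (3.6). ∎

**Lemma 3.3.** *Over $R$ there is a multiplier of degree $T=2(q-1)p^{\nu-1}r$ with $\chi=\psi=\kappa=1$.*

*Proof.* Raise the multiplier of Lemma 3.1 to the power $2(q-1)$ if $p$ is odd, and to the power $q-1$ if $p=2$. By (3.6), the result has $\chi=\psi=\kappa=1$ in $\mathbb F_q$. Let $s$ be its degree. Lift it in two ways, to $\mu\in x^s\mathcal U$ and to $\mu'\in\xi^s\mathcal O'^\times$.

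We have $\mu/\mu'\in1+\mathfrak mV$, and $p$-th powers of elements of $1+\mathfrak m^kV$ lie in $1+\mathfrak m^{k+1}V$. So the $p^{k-1}$-th powers of $\mu$ and $\mu'$ agree over $R/\mathfrak m^k$. They define there a multiplier $\lambda_k$ of degree $p^{k-1}s$ with $\chi=\psi=1$.

*The case $p=2$.* We show by induction that $\kappa(\lambda_k)^2=1$. Modulo $\mathfrak m^k$ we have $\lambda_{k+1}=\lambda_k^2$, so $\kappa(\lambda_{k+1})\equiv1\bmod\mathfrak m^k$ by (3.6). Its square is therefore 1 modulo $\mathfrak m^{k+1}$. The required multiplier is $\lambda_\nu^2$.

*The case of odd $p$.* We show by induction that $\kappa(\lambda_k)=1$; then $\lambda_\nu$ is the required multiplier. Work over $R/\mathfrak m^{k+1}$, and let $J$ be the image of $\mathfrak m^k$, so that $J^2=pJ=0$. Replace $\mu,\mu'$ by their $p^{k-1}$-th powers, and $s$ by $p^{k-1}s$. Then $\mu=\mu'(1+\gamma)$ with $\gamma\in JV$. The unit $\chi$ attached to $\mu$ and the unit $\psi$ attached to $\mu'$ lie in $1+J$.

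Fix $b\ge\nu c$ and $n>b+ds$. Since $V/L_{b+ds}$ is free and $W_n$ maps onto it, there is an $R$-linear map $\sigma:V\to W_n$ with $v-\sigma(v)\in L_{b+ds}$ for all $v$. Define automorphisms of the $R$-module $V$ by
$$\Phi_j(w)=\mu^j\bigl(w-j\sigma(\gamma w)\bigr)=\mu'^j\bigl(w+j(\gamma w-\sigma(\gamma w))\bigr).$$
By the first expression, $\Phi_j$ acts like $\mu^j$ on the chain $(W_{n'})_{n'\ge n}$ and on its successive quotients. By the second, it acts like $\mu'^j$ on the chain $(L_{b'})_{b\le b'\le b+ds}$ and on its successive quotients.

Let $\Delta_j$ be the determinant of $\Phi_j:Y_{n,b}\to Y_{n+js,b+jds}$. By Rules 1 and 2, the determinant of $\Phi_j$ on $Y_{n+s,b+ds}$ is $\alpha^j\Delta_j$, where $\alpha=(\chi\psi^{-d})^s\in1+J$. Expanding, and using $J^2=0$, we find
$$\Phi_j\Phi_1=\Phi_{j+1}(1+j\Psi),\qquad\Psi(w)=\sigma(\gamma w)-\mu^{-1}\sigma(\gamma\mu w).$$
The case $j=1$ shows that $\Psi$ maps $Y_{n,b}$ into $Y_{n,b}\cap JV=JY_{n,b}$. Let $\tau\in J$ be its trace there. Taking determinants gives $\alpha^j\Delta_j\Delta_1=\Delta_{j+1}(1+j\tau)$. Hence
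$$\Delta_p\Bigl(1+\tbinom p2\tau\Bigr)=\alpha^{\binom p2}\Delta_1^p.$$
By the induction hypothesis, $\Delta_1\in1+J$. Since $p$ divides $\binom p2$, we obtain $\Delta_p=1$. But $\Phi_p$ is multiplication by $\mu^p=\lambda_{k+1}$, so $\kappa(\lambda_{k+1})=1$. ∎

*Proof of Theorem 1.2, except for the bound on $r$.* We have $c\le g$ by Lemma 3.1. Lemmas 3.2 and 3.3 give
$$D_{n+T}=D_n\qquad(|\mathbf a|+dn\ge\nu c).\tag{3.7}$$
This yields both the period and the preperiod. ∎

*Proof of Theorem 1.1, (i) ⇒ (ii).* All diagonals are ultimately periodic by (3.7). Algorithm 2.2 provides a normal index $\mathbf a$ with $|\mathbf a|\ge\nu c$. On its diagonal, (3.7) shows that every $D_{jT}$ is a unit. ∎

*Proof of Corollary 1.3.* A finite commutative ring is a product of local rings, so we may assume that $R$ is local. If $\bar F$ has degree $d$, Theorem 1.2 applies.

Otherwise $w(\bar f)=0$ for some nonzero $w\in\mathbb F_q[x]^d$, say of $x$-degree $M$. The vectors $x^jw$ with $0\le j<n-M$ give independent relations modulo $\mathfrak m$ between the rows of $H_{\mathbf a+n\mathbf 1}$. This determinant therefore lies in $\mathfrak m^{n-M}$, and vanishes for $n\ge M+\nu$.

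For $F\in\mathbb Z[[x]]$, apply this result to an equation with coprime integer coefficients. ∎

## 4. The converse

*Proof of Theorem 1.1, (ii) ⇒ (iii).* There is an $\mathbf a$ such that $\mathbf a+n\mathbf 1$ is normal for all $n$ in an infinite arithmetic progression. For these $n$ and $b=|\mathbf a|+dn$, Lemma 2.3 gives $\min_in_i(b)\ge n$. The $n_i(b)$ are nondecreasing and have sum $b$. Hence $n_i(b)=b/d+O(1)$ for all $i$, and every pivot occurs infinitely often.

The indices $\mathbf n(b)$, together with their neighbours in Lemma 2.1, thus lie on finitely many diagonals. Let $M$ be a common ultimate period of these diagonals. By Lemma 2.1, for large $b$ the class of $\mathbf n(b)$ modulo $M\mathbf 1$ determines the digit, and hence the class of $\mathbf n(b+1)$. Only finitely many classes occur, so the digits are ultimately periodic. ∎

*Proof of Theorem 1.1, (iii) ⇒ (i).* Since $\min_in_i(b)\to\infty$, Lemma 2.3 shows that $1,\bar f,\dots,\bar f^{d-1}$ are linearly independent over $\mathbb F_q(x)$. Suppose that the digits have period $\tau$ from $b$ on. Put
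$$B=B(b),\qquad A=A_{b+\tau-1}\cdots A_b,\qquad\mathbf h=\mathbf h(b),\qquad\mathbf h'=\mathbf h(b+\tau).$$

Let $w\in R[x]^d$ satisfy $w\mathbf h\equiv0\bmod x^{j\tau}$. Then $wB$ lies in $S_{b+j\tau}$, which is generated by the rows of $A^jB$. So $w$ is a combination of the rows of $A^j$, and periodicity gives $w\mathbf h'\equiv0\bmod x^{j\tau}$.

Apply this to truncations of $h_i\mathbf e_\ell-h_\ell\mathbf e_i$ and let $j\to\infty$. We get $h_ih_\ell'=h_\ell h_i'$. Both vectors have a unit coordinate, so $\mathbf h'=u\mathbf h$ with $u\in R[[x]]^\times$. The matrix $G=B^{-1}AB$ has entries in $R[x,x^{-1}]$ and satisfies
$$G\mathbf f=x^\tau u\,\mathbf f,\qquad\det G=x^\tau.$$

Regard its rows as polynomials $G_i$ in $y$. If $\bar G_0$ did not involve $y$, then $x^\tau\bar u$ would be rational, and linear independence would give $\bar G=x^\tau\bar uI$. This contradicts $\det G=x^\tau$, since $d\ge2$. Therefore $k=\deg_y\bar G_0$ satisfies $1\le k<d$. The polynomial
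$$y^{d-k}G_0-G_{d-k}$$
vanishes at $y=f$, and its reduction has degree exactly $d$. Thus $\bar f$ has degree $d$.

It remains to remove possible nilpotent terms of higher degree. Let $\mathcal K\subset R((x))$ be the ring of quotients of polynomials whose denominator has nonzero reduction. Let $\mathcal N$ be the $\mathcal K$-span of $1,\dots,f^{d-1}$. The equation just found gives $\mathcal K[f]=\mathcal N+\mathfrak m\mathcal K[f]$. As $\mathfrak m$ is nilpotent, $\mathcal K[f]=\mathcal N$. Clearing denominators in $f^d\in\mathcal N$ gives (1.2). ∎

*Proof of Proposition 1.5.* Choose any sequence $\varepsilon_j\in\{t,t+1\}$. Put
$$Q_0=t^{K+1},\qquad Q_{j+1}=\varepsilon_jQ_j^2,\qquad\phi=\sum_{j\ge0}\frac1{Q_j}=x^{K+1}F.$$
If two sequences first differ at $j$, the difference of their sums has order exactly $2\deg Q_j+2$ in $x$. We thus obtain uncountably many $F$, and some of them are transcendental.

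Fix $\ell=k+K\ge0$. By [Ha16, Theorem 2.1], written in the variable $t$, we have $H_n^{(k)}(F)\ne0$ exactly when $n$ is the degree of a convergent denominator of $t^\ell\phi$.

The partial sums of $\phi$ are $U_j/Q_j$, with $U_0=1$ and $U_{j+1}=\varepsilon_jQ_jU_j+1$. They are therefore in lowest terms. For large $j$, the $j$-th partial sum of $t^\ell\phi$ has denominator $Q_j'=Q_j/t^\ell$, and the next term is $1/(\varepsilon_jt^\ell Q_j'^2)$.

Over $\mathbb F_2$, the folding lemma [PS92] states that if $U/Q=[b_0;b_1,\dots,b_m]$ is in lowest terms, then
$$\frac UQ+\frac1{vQ^2}=[b_0;b_1,\dots,b_m,v,b_m,\dots,b_1].$$
So each new term changes the word $\omega$ of degrees of partial quotients into $\omega,\ell+1,\overleftarrow\omega$. After one step the word is a palindrome $\omega'$, and the limit word repeats the block $\omega',\ell+1$. Hence the determinants are periodic. ∎

## 5. The length of the period

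*End of the proof of Theorem 1.2.* Let $X$ be the curve of Lemma 3.1, of arithmetic genus $g'=g-c$. There are at most $2g'$ complex numbers $\omega_j$, with $|\omega_j|\le\sqrt q$, such that
$$\#X(\mathbb F_{q^n})=q^n+1-\sum_j\omega_j^n,\qquad\#\operatorname{Pic}^0(X)=q^{g'}\prod_j\Bigl(1-\frac{\omega_j}q\Bigr).$$
For smooth curves this is Weil's theorem. For the singular case (see [AP96]), consider a singular point $z$, with branches $w$ and contribution $\delta_z$ to the genus. It multiplies $\prod(1-\omega_ju)$ by
$$\frac{\prod_w(1-u^{\deg w})}{1-u^{\deg z}},$$
a polynomial of degree at most $\delta_z$. It multiplies the class number by $[\tilde{\mathcal O}_z^\times:\mathcal O_z^\times]$, which is $q^{\delta_z}$ times the value of this polynomial at $u=1/q$.

Consequently,
$$\log\frac{\#\operatorname{Pic}^0(X)}{q^{g'}}=\sum_{n\ge1}\frac{\#X(\mathbb F_{q^n})-q^n-1}{nq^n}.$$
Put $M=\lceil2\log_2(g+2)\rceil$. Since $X$ has degree $d$ over the line, $\#X(\mathbb F_{q^n})\le d(q^n+1)$. The terms with $n\le M$ therefore contribute at most $(d-1)(1+\log 2M)$. The others contribute at most $\sum_{n>M}2g\,2^{-n/2}/n<2$. The bound (1.4) now follows from (3.3). ∎

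*Proof of Theorem 1.4.* The upper bounds follow from Theorem 1.2 with $d=2$, $\nu=1$ and $g=N-1$.

For the lower bounds, let $f_0=xF_0$ be defined by $f_0=x(1+f_0^2)$. Then $H_n(F_0)=1$ for all $n$, so $F_0$ is irrational. Its monic orthogonal polynomials are the Chebyshev polynomials $p_n$, given by
$$p_n(z+z^{-1})=\frac{z^{n+1}-z^{-n-1}}{z-z^{-1}}.$$

(a) Let $\gamma$ generate $\mathbb F_q^\times$, and let $z\in\mathbb F_{q^{2g}}$ have order $q^g+1$. For $0\le j<g$ put $z_j=z^{q^j}$ and $\tau_j=z_j+z_j^{-1}$. The $2g$ elements $z_j^{\pm1}$ are the distinct conjugates of $z$. Hence the $\tau_j$ are distinct, and
$$w=(-1)^g\gamma\prod_j(t-\tau_j)\in\mathbb F_q[t].$$

Write $wf_0=w_0+f$ with $w_0\in\mathbb F_q[t]$ and $f=xF\in x\mathbb F_q[[x]]$. Then
$$(f+w_0)^2-tw(f+w_0)+w^2=0.$$
The coefficient of $f$ has degree $N$ in $t$. The constant term equals $-f^2-(2w_0-tw)f$, so it has degree less than $N$. Multiplying by $x^N$, we see that $F$ belongs to the class considered.

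Christoffel's formula [Kr23, Theorem 1], a polynomial identity valid in every characteristic, gives
$$H_n(F)=\gamma^n\,\frac{\det\bigl(p_{n+i}(\tau_j)\bigr)_{0\le i,j<g}}{\prod_{i<j}(\tau_j-\tau_i)}.$$
Expanding the columns, we obtain
$$H_n(F)=\sum_{\varepsilon\in\{\pm1\}^g}c_\varepsilon\beta_\varepsilon^n,\qquad\beta_\varepsilon=\gamma z^{\sum_j\varepsilon_jq^j}.$$
Each $c_\varepsilon$ is a nonzero multiple of the Vandermonde determinant of the $z_j^{\varepsilon_j}$, so $c_\varepsilon\ne0$.

The $\beta_\varepsilon$ are distinct. Indeed, the quotient of two of them is $z^{2m}$ with $0<|m|\le(q^g-1)/(q-1)$. For odd $q$ we have $2|m|<q^g+1$. For even $q$, the number $q^g+1$ is odd and exceeds $|m|$.

Every ultimate period $T'$ therefore satisfies $\beta_\varepsilon^{T'}=1$ for all $\varepsilon$. Changing $\varepsilon_0$ gives $z^{2T'}=1$, and $\beta_\varepsilon\beta_{-\varepsilon}=\gamma^2$ gives $\gamma^{2T'}=1$. Thus $T'\ge(q-1)(q^g+1)/4$ for odd $q$, and $T'\ge(q-1)(q^g+1)$ for even $q$. In both cases $T'\ge q^N/6$.

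(b) Let $s=\lfloor N/2\rfloor\ge2$ and $F=x^{s-1}/(1-x^{s+1}F_0)$. Then $f=xF$ satisfies
$$x^{s-1}f(f-x^s)=x^{2s}f^2+(f-x^s)^2,$$
whose coefficients have degree at most $2s\le N$. By [Ha16, Lemma 2.2],
$$H_n(F)=(-1)^{\binom s2}H_{n-s}(F_0)=(-1)^{\binom s2}\qquad(n\ge s).$$
The first row of $H_{s-1}(F)$ vanishes, so the preperiod is exactly $s$.

For the last assertion, let $a$ be a primitive root modulo $p^\nu$, and define $F$ by $F=1+ax^2F^2$. Here $P=axy^2-y+x$, so $g=0$ and $r=1$. The Jacobi continued fraction gives $H_n(F)=a^{\binom n2}$. An integer $T'$ is a period exactly when the even number $\varphi(p^\nu)$ divides both $T'$ and $\binom{T'}2$. The least period is therefore $2\varphi(p^\nu)=2(p-1)p^{\nu-1}$. ∎

## 6. Applications to automatic sequences

A sequence over $\mathbb F_q$ is $p$-automatic exactly when its generating series is algebraic [CKMR]. Theorem 1.1 therefore gives a characterization of automatic sequences by determinants.

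**Corollary 6.1.** *A sequence over $\mathbb F_q$ which is not ultimately periodic is $p$-automatic if and only if, for some $d\ge2$, the diagonals of its Hankel table of rank $d$ are all ultimately periodic and not all ultimately zero. This $d$ is unique, and is the degree of the generating series.*

The determinant sequences computed in [Ha16] for the paperfolding and Rudin–Shapiro sequences have no preperiod. The next statement explains this, and holds for composite moduli as well.

**Corollary 6.2.** *Let $F\in\mathbb Z[[x]]$ satisfy $A+BF+CF^2=0$, where $A,B,C\in\mathbb Z[x]$, $B(0)=1$ and $C(0)=0$. Suppose that $F$ is irrational modulo each prime $p$ dividing $m$, and let $r_p$ be the corresponding integer $r$ for the main diagonal. Then $H(F)$ is purely periodic modulo $m$, with period dividing $2\varphi(m)\operatorname{lcm}_{p\mid m}r_p$.*

*Proof.* Take $P=xA+By+(C/x)y^2$. Then $\partial_yP(0,0)=1$, so $c=0$. Apply Theorem 1.2 to each prime power dividing $m$. ∎

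*Example 6.1.* The Baum–Sweet series $F=1+x+x^3+x^4+x^7+\cdots\in\mathbb F_2[[x]]$ satisfies $F^3+xF+1=0$ [BS76]. Here $P=y^3+x^3y+x^3$, $g=4$ and $c=2$. The curve $X$ is rational, with parameter $F$. It has a node, whose two branches are conjugate and given by $F^2+F+1=0$, and a cusp at $F=\infty$. Hence $\#\operatorname{Pic}^0(X)=3\cdot2=6$.

By (3.5), the main diagonal of rank 3 has period 6 from $n=1$ on. Its first seven terms then give, with a star marking the period,
$$(H_{(n,n,n)})_{n\ge0}=\bigl(1,(1,1,1,1,0,0)^*\bigr).$$
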